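\documentclass{article}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[round]{natbib}

\title{Committee Selection with Possibly Single-Crossing Dichotomous Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\calP}{{\mathcal P}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\poly}{{\mathrm{poly}}}
\newcommand{\vecw}{{\mathbf{w}}}
\newcommand{\tp}{{\mathrm{top}}}
\newcommand{\test}{{\mathsf{test}}}
\newcommand{\move}{{\mathsf{move}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\maketitle

\begin{abstract}\noindent
Elkind and Lackner introduced a hierarchy of one-dimensional domains for approval ballots.
Proportional Approval Voting (PAV) and Minimax Approval Voting (MAV) are now known to be
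computable in polynomial time on each of these domains except the largest one, which consists of the
{\em possibly single-crossing} (PSC) profiles. We settle this remaining case.
Assuming $\mathrm{FPT}\neq\mathrm{W}[1]$, a Thiele rule is computable in polynomial time on PSC
profiles if and only if its weight vector is eventually constant. PAV and MAV are NP-hard on this domain.
We also extend to PSC all three types of algorithms that Elkind and Lackner gave for interval
profiles: for short ballots, for candidates with few supporters, and for truncated weights.
Under the Exponential Time Hypothesis, the exponents in all three running times are
optimal up to a constant factor.
\end{abstract}

\section{Introduction}
Many rules for electing a committee from approval ballots are defined by an optimization problem.
Prominent examples are the Thiele rules, which include Proportional Approval Voting (PAV), and
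Minimax Approval Voting (MAV). Both PAV and MAV are NP-hard to compute \citep{AGG15,SFL16,LMM07}.
PAV remains so when every voter approves two candidates and every candidate
has three supporters.

\citet{EL15} proposed to study these rules on profiles with a one-dimensional structure.
Their principal algorithms concern the candidate interval (CI) and voter interval (VI) domains.
On these domains, they showed that PAV is in FPT for the maximum ballot size $s$ and in XP for the maximum
number $d$ of supporters of a candidate, and that Thiele rules with finitely many non-zero weights
are computable in polynomial time. They asked whether the restrictions on $s$ and $d$ can be removed,
and whether PAV can be handled on the largest domain in their hierarchy, that of
possibly single-crossing (PSC) profiles. These profiles arise when voters have
single-crossing rankings and each voter approves a top segment of her ranking.

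The first question has been answered. \citet{Pet18} showed that all Thiele rules are computable in
polynomial time on CI. After partial progress by \citet{LS26}, the same was proved for VI by
\citet{MS26} and by \citet{ALSV26}. The latter paper also covers the linearly consistent (LC) profiles of
\citet{PS22}, a proper subdomain of PSC that contains CI and VI. MAV is
computable in polynomial time on CI and VI as well \citep{LG16}. Much less is known about the second question.
PSC profiles can be recognized efficiently \citep{CW23}, and the Chamberlin--Courant rule is
tractable on them by the algorithm of \citet{SYFE15}. However, we are not aware of any earlier result that
determines the complexity of PAV or MAV on this domain.

In this paper we answer the second question for all Thiele rules. If the weights of a rule are
eventually constant, we compute it in polynomial time on PSC profiles. For every other weight
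vector, we show that this is impossible unless $\mathrm{FPT}=\mathrm{W}[1]$, and for PAV and MAV we prove
NP-hardness (Theorem~\ref{thm:dichotomy}). Thus the hardness of PAV, which Elkind and Lackner conjectured
for CI and VI, does hold for PSC. It holds even if the supporters of each candidate form an interval with at most one
voter missing. We also extend the algorithms for the parameters $s$ and $d$ to PSC, for both PAV and MAV,
and we prove a matching lower bound for each of our algorithms (see Table~\ref{tab:results}).

\begin{table}[t]
\begin{center}
\small
\begin{tabular}{l|c|c|c}
parameter & CI and VI & PSC: algorithm & PSC: impossible\\
\hline
ballot size $s$ & $2^s$ and $4^s$ & $4^s$ & $2^{o(s)}$\\
support size $d$ & $k^{\calO(d)}$ & $(k+1)^{2d}$ & $f(d)(n+m)^{o(d)}$\\
$t$, where $w_{t+1}=w_{t+2}=\cdots$ & $m^{\calO(t)}$ if $w_{t+1}=0$ & $(m+1)^{3t}$ & $f(t)(n+m)^{o(t)}$\\
committee size $k$ & -- & $m^k$ (trivial) & $f(k)(n+m)^{o(k)}$
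\end{tabular}
\caption{Running times for $n$ voters and $m$ candidates, with polynomial factors omitted.
The third row concerns Thiele rules with weights $(w_1,w_2,\dots)$, and the other rows concern PAV.
The column for CI and VI lists the bounds of \citet{EL15}, which have since been improved to polynomial time.
The last column assumes the Exponential Time Hypothesis.}
\label{tab:results}
\end{center}
\end{table}

\section{Basic Definitions}
For integers $x,y$, let $[x:y]=\{x,x+1,\dots,y\}$.
A {\em dichotomous profile} over a set $C$ of $m$ candidates is a list $\calP=(v_1,\dots,v_n)$ of subsets of
$C$, where $v_i$ contains the candidates approved by voter $i$. We assume that some vote is non-empty.
The {\em support} of a candidate $c$ is $N(c)=\{i: c\in v_i\}$. Throughout the paper,
\[
s=\max_i|v_i|,\qquad d=\max_c|N(c)|,\qquad
\deg(X)=\sum_{c\in X}|N(c)|=\sum_{i}|X\cap v_i|.
\]
A {\em committee} is a set of exactly $k$ candidates, where $k\le m$ is part of the input.

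\begin{definition}
A {\em weight vector} is a non-increasing sequence $\vecw=(w_1,w_2,\dots)$ of non-negative rationals such that
$w_1=1$ and $w_i$ is computable in time $\poly(i)$. Let $u_\vecw(p)=w_1+\dots+w_p$.
The Thiele rule {\em $\vecw$-PAV} selects a committee $W$ that maximizes the score $\sum_i u_\vecw(|W\cap v_i|)$.
For $w_i=1/i$ we obtain {\em PAV}. We say that $\vecw$ has a {\em drop} at $t$ if $w_t>w_{t+1}$, and that it is
{\em eventually constant} if it has finitely many drops.
\end{definition}

\begin{definition}
{\em MAV} selects a committee $W$ that minimizes the score $\max_i\,(k+|v_i|-2|W\cap v_i|)$, which is the
largest Hamming distance between $W$ and a vote.
\end{definition}

To {\em compute} a rule is to output one optimal committee.

Our lower bounds use the following standard results; see \citet{CFK15}.
Deciding whether an $M$-vertex graph has an independent set (or a clique) of size $\kappa$ is NP-hard, and it is
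W[1]-hard for the parameter $\kappa$. Under the Exponential Time Hypothesis (ETH), it cannot be done in time
$2^{o(M)}$ \citep{IPZ01}, nor in time $f(\kappa)M^{o(\kappa)}$ for any computable $f$ \citep{CHKX06}.
ETH also implies that, for some $\delta>0$, {\sc 3-Sat} with a total of $\nu$ variables and clauses cannot be solved in time
$\calO(2^{\delta\nu})$ \citep{IPZ01}.

\section{Preference Restrictions}\label{sec:restrictions}
A list $(\succ_1,\dots,\succ_n)$ of strict total orders on $C$ is a {\em refinement} of $\calP$ if $a\succ_i b$
whenever $a\in v_i$ and $b\notin v_i$. It is {\em single-crossing} for the voter order $1,\dots,n$ if there are no
voters $i<j<\ell$ and candidates $a,b$ with $a\succ_i b$, $b\succ_j a$ and $a\succ_\ell b$.
We refer to the following properties of $\calP$.

\begin{enumerate}
\item {\em Candidate interval (CI)}: in some order of the candidates, every vote is an interval.
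\item {\em Voter interval (VI)}: in some order of the voters, every support is an interval.
\item {\em Linearly consistent (LC)}: voters and candidates can be ordered so that, if $i$ precedes $j$,
$a$ precedes $b$, $b\in v_i$ and $a\in v_j$, then $a\in v_i$.
\item {\em Possibly single-crossing (PSC)}: for some order of the voters, $\calP$ has a single-crossing refinement.
\item {\em Seemingly single-crossing (SSC)}: for some order of the voters and all $a,b\in C$, one of the sets
$N(a)\setminus N(b)$ and $N(b)\setminus N(a)$ lies entirely before the other.
\end{enumerate}

\subsection{Relations and detection}
CI and VI each imply LC \citep{PS22}, and LC implies SSC directly from the definitions.
The profile $(\{a,b\},\{a,c\},\{b,c\})$ is SSC but not LC. We use two further known results.

\begin{fact}[\citealp{EFLO15}; see also \citealp{CW23}]\label{fact:ssc}
A profile is SSC for a given order of the voters if and only if it has a refinement that is single-crossing
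for that order.
\end{fact}

\begin{fact}[\citealp{CW23}]\label{fact:detect}
One can decide in polynomial time whether a profile is PSC and, if it is, find a suitable voter order and a
single-crossing refinement.
\end{fact}

The SSC condition has also been studied in combinatorics, where the corresponding objects are called
ABA-free hypergraphs \citep{KP19} and cocomparability bigraphs \citep{HHLM19}. The next lemma, and the symmetry between
voters and candidates that we use in Lemma~\ref{lem:active}(b), appear in the work of \citet{KP19}.
We include the short arguments.

\begin{lemma}\label{lem:halfplanes}
If the candidates are points in the plane with distinct first coordinates, and each vote consists of the points
strictly above some non-vertical line, then the profile is PSC.
\end{lemma}
\begin{proof}
Order the voters by the slopes of their lines. Let $a$ lie to the left of $b$. A voter who approves $b$ but not $a$ has
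a smaller slope than the segment $ab$, and a voter who approves $a$ but not $b$ has a larger one.
Hence the profile is SSC.
\end{proof}

\subsection{Active candidates and voters}
Fix a refinement $(\succ_1,\dots,\succ_n)$ of $\calP$ that is single-crossing for the order $1,\dots,n$, and name the
candidates so that $c_1\succ_1\dots\succ_1c_m$. Define
\begin{align*}
A_i&=\{c: c\in v_p\cap v_q\text{ for some }p\le i\le q\},\\
B_j&=\{i: c_p,c_q\in v_i\text{ for some }p\le j\le q\}.
\end{align*}
We call the members of $A_i$ and $B_j$ {\em active} at $i$ and at $j$, respectively. We have $v_i\subseteq A_i$ and
$N(c_j)\subseteq B_j$, and each candidate or voter is active on an interval of indices.
Although votes and supports may have gaps, the active sets are small.

\begin{lemma}\label{lem:active}
(a) $|A_i|\le 2s-1$ for all $i$. (b) $|B_j|\le 2d-1$ for all $j$.
\end{lemma}
\begin{proof}
(a) Suppose that $A_i\ne\emptyset$. Let $a$ be its lowest member under $\succ_i$, and choose $p\le i\le q$ with $a\in v_p\cap v_q$.
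If some $b\in A_i$ were outside $v_p\cup v_q$, we would have $a\succ_p b$, $b\succ_i a$ and $a\succ_q b$, which is
impossible. Thus $A_i\subseteq v_p\cup v_q$, and these two votes share $a$.

(b) Let $i<i'$, $a\in v_i\setminus v_{i'}$ and $b\in v_{i'}\setminus v_i$. Then $a\succ_i b$ and $b\succ_{i'}a$, so
$a\succ_1 b$. This says that the transposed profile $(N(c_1),\dots,N(c_m))$, in which voters and candidates exchange roles,
is SSC for the order $c_1,\dots,c_m$. By Fact~\ref{fact:ssc}, part (a) applies to it.
\end{proof}

\section{Algorithms for Committee Selection}\label{sec:algorithms}
By Fact~\ref{fact:detect}, we may assume in this section that we are given a refinement that is single-crossing for the
order $1,\dots,n$.

Lemma~\ref{lem:active} allows us to carry the dynamic programming approach of \citet{EL15} for the parameters $s$ and $d$
over to PSC. The two resulting algorithms maximize $\sum_i g_i(|W\cap v_i|)$ over all committees $W$, for arbitrary given functions
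$g_i:[0:k]\to\mathbb Q$. This covers $\vecw$-PAV. It also covers MAV: for each $D\in[0:m]$, let $g_i(p)=1$ if
$k+|v_i|-2p\le D$ and $g_i(p)=0$ otherwise, and check whether the maximum is $n$.
As usual, an optimal committee is recovered by tracing back through the table.

\begin{theorem}\label{thm:s}
On PSC profiles, MAV and every rule $\vecw$-PAV can be computed in time $4^s\cdot\poly(n,m)$.
\end{theorem}
\begin{proof}
For $X\subseteq A_i$ and $\ell\le k$, let $r(i,X,\ell)$ be the maximum of $\sum_{j\le i}g_j(|W\cap v_j|)$ over all
$W\subseteq A_1\cup\dots\cup A_i$ with $|W|=\ell$ and $W\cap A_i=X$, or $-\infty$ if there is no such set.
Put $A_0=\emptyset$, so that $r(0,\emptyset,0)=0$ is the only finite entry for $i=0$.
A candidate in $A_i\setminus A_{i-1}$ belongs to no earlier active set. Hence, for $|X|\le\ell$,
\[
r(i,X,\ell)=g_i(|X\cap v_i|)+
\max_{\substack{Y\subseteq A_{i-1}\\ Y\cap A_i=X\cap A_{i-1}}} r\bigl(i-1,Y,\ell-|X\setminus A_{i-1}|\bigr).
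\]
All these maxima can be tabulated in one pass over the entries for $i-1$. Each $i$ has at most $2^{2s-1}(k+1)$ entries
by Lemma~\ref{lem:active}(a). The optimum is the largest $r(n,X,\ell)$ for which at least $k-\ell$
candidates are approved by nobody.
\end{proof}

\begin{theorem}\label{thm:d}
On PSC profiles, MAV and every rule $\vecw$-PAV can be computed in time $(k+1)^{2d}\cdot\poly(n,m)$.
\end{theorem}
\begin{proof}
Empty votes contribute a constant and can be ignored. We decide on $c_1,\dots,c_m$ in turn.
The state after $c_j$ records the number of selected candidates and, for each voter in $B_j$, how many of them she approves.
The state and the decision on $c_{j+1}$ determine the next state, since a voter in $B_{j+1}\setminus B_j$ approves none of
$c_1,\dots,c_j$. A voter in $B_j\setminus B_{j+1}$, where $B_{m+1}=\emptyset$, approves no later candidate, so her term
is added to the objective at this point. For every state we keep the best value of the objective so far, and at the end we take the
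best state with $k$ selected candidates. By Lemma~\ref{lem:active}(b), there are at most $(k+1)^{2d}$ states for each $j$.
\end{proof}

Eventually constant weights call for a different argument. It is natural to scan the voters while remembering the $t$ committee
members that the current voter ranks highest. However, for $t\ge2$ a candidate may leave this set and return later, and she must
not be counted twice. We show that it is enough to remember $2t-1$ candidates.

\begin{theorem}\label{thm:t}
Let $t\ge1$ and suppose that $w_{t+1}=w_{t+2}=\cdots$. On PSC profiles, $\vecw$-PAV can be computed in time
$(m+1)^{3t}\cdot\poly(n,m)$.
\end{theorem}
\begin{proof}
Let $\lambda=w_{t+1}$ and $g(p)=u_\vecw(p)-\lambda p$. The function $g$ is non-decreasing, it is constant for $p\ge t$, and
the score of $W$ is $\lambda\deg(W)+\sum_i g(|W\cap v_i|)$.
Let $\tp_i(X)$ consist of the $\min\{t,|X|\}$ highest members of $X$ under $\succ_i$. Then
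\begin{equation}\label{eq:top}
|\tp_i(X)\cap v_i|=\min\{t,|X\cap v_i|\}.
\end{equation}
Call $X$ {\em lean} if $X=\bigcup_i\tp_i(X)$. Subsets of lean sets are lean.

\smallskip\noindent{\em Reduction to lean sets.}
Sort the candidates by non-increasing support size, and let $E_j$ consist of the first $j$ of them. Let $W$ be an optimal committee.
The set $R=\bigcup_i\tp_i(W)$ is lean, and $g(|R\cap v_i|)=g(|W\cap v_i|)$ for all $i$ by~\eqref{eq:top}.
Choose $j\in[0:k]$ with $|R\cup E_j|=k$. The committee $R\cup E_j$ maximizes $\deg$ among the committees that contain $R$,
so it is optimal too. It is the disjoint union of $E_j$ and the lean set $R\setminus E_j$.

We try all values of $j$. Fix one, put $g_i(p)=g(|E_j\cap v_i|+p)$, and for $X\subseteq C\setminus E_j$ let
\[
F(X)=\lambda\deg(X)+\sum_i g_i(|X\cap v_i|).
\]
This is the score of $E_j\cup X$ up to an additive constant. It suffices to find a set $X\subseteq C\setminus E_j$ of size $k-j$ such that
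$F(X)\ge F(X')$ for all lean sets $X'\subseteq C\setminus E_j$ of this size, whenever such lean sets exist.
All sets below are subsets of $C\setminus E_j$.

\smallskip\noindent{\em Forgetting candidates.}
Say that $b$ {\em $i$-beats} $a$ if $b\succ_\ell a$ for all $\ell\ge i$. This relation is transitive and grows with $i$.
Let $K_i(X)$ be the set of members of $X$ that are $i$-beaten by fewer than $t$ members of $X$.
(Sets of this kind are known as skybands in the database literature; see \citealp{PTFS05}.) We claim that
\begin{equation}\label{eq:beaten}
\text{every $a\in X\setminus K_i(X)$ is $i$-beaten by $t$ members of $K_i(X)$.}
\end{equation}
Indeed, let $D$ be the set of members of $X$ that $i$-beat $a$, so $|D|\ge t$. If $b\in\tp_i(D)$, then every member of $X$ that
$i$-beats $b$ lies in $D$ and is above $b$ under $\succ_i$. Hence $\tp_i(D)\subseteq K_i(X)$, which proves the claim.
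It follows from~\eqref{eq:beaten} that $K_i(Z)=K_i(X)$ whenever $K_i(X)\subseteq Z\subseteq X$.

Given any sets $Y_1,\dots,Y_n$, define $X_0=S_0=\emptyset$ and
\[
X_i=X_{i-1}\cup Y_i,\qquad S_i=K_i(S_{i-1}\cup Y_i).
\]
Then $S_i=K_i(X_i)$ for all $i\ge 1$. This is clear for $i=1$. If it holds for $i-1$, then every member of
$X_{i-1}\setminus S_{i-1}$ is $i$-beaten by $t$ members of $X_i$. Thus $K_i(X_i)\subseteq S_{i-1}\cup Y_i\subseteq X_i$, and it holds for $i$.

Call $(Y_1,\dots,Y_n)$ {\em admissible} if $\sum_i|Y_i|=k-j$ and, for all $i$,
\[
Y_i\cap S_{i-1}=\emptyset,\qquad Y_i\subseteq\tp_i(S_{i-1}\cup Y_i),\qquad |S_i|\le 2t-1.
\]
Its {\em value} is $\sum_i\bigl(\lambda\deg(Y_i)+g_i(|S_i\cap v_i|)\bigr)$.
We find an admissible sequence of maximum value, if one exists, by dynamic programming over the states
$(i,S_i,|Y_1|+\dots+|Y_i|)$, and we return its set $X_n$. There are at most $(m+1)^{2t-1}$ choices for $S_{i-1}$ and at most
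$(m+1)^t$ choices for $Y_i$, which gives the running time.

\smallskip\noindent{\em Correctness.}
In an admissible sequence the sets $Y_i$ are pairwise disjoint. Otherwise some $a\in Y_i$ lies in $X_{i-1}\setminus S_{i-1}$.
By~\eqref{eq:beaten}, it is below $t$ members of $S_{i-1}$ under $\succ_i$, contrary to $a\in\tp_i(S_{i-1}\cup Y_i)$.
Hence $|X_n|=k-j$. Since $S_i\subseteq X_n$ and each $g_i$ is non-decreasing, $F(X_n)$ is at least the value of the sequence.

Conversely, let $X$ be lean with $|X|=k-j$, and put $Y_i=\tp_i(X)\setminus\bigcup_{\ell<i}\tp_\ell(X)$.
We have $\tp_i(X)\subseteq K_i(X_i)=S_i\subseteq X$, so by~\eqref{eq:top} the value of this sequence is $F(X)$.
The only condition of admissibility that is not immediate is the bound on $|S_i|$. Suppose that $S_i\neq\emptyset$, let $a$ be its lowest member
under $\succ_i$, and choose $\ell\le i$ with $a\in\tp_\ell(X)$. At most $t-1$ members $b$ of $S_i$ satisfy $b\succ_\ell a$.
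Every other $b\in S_i\setminus\{a\}$ satisfies $a\succ_\ell b$ and $b\succ_i a$, so it $i$-beats $a$ by the single-crossing property.
Since $a\in K_i(X_i)$, there are at most $t-1$ such members. Thus $|S_i|\le 2t-1$.
\end{proof}

\section{Hardness of Committee Selection}\label{sec:hardness}
We now show that the restrictions in Theorems~\ref{thm:s}--\ref{thm:t} are needed. The idea is that a committee that gives every voter
the same number of representatives can simulate a computation. Candidates whose supports are intervals of a common length pass information
along the line of voters, and candidates whose supports have a gap modify it. We begin by describing the computations that we simulate.

\begin{definition}
A {\em token program} has $h\ge2$ registers $0,\dots,h-1$, arranged from left to right, with non-negative integer capacities $z_0,\dots,z_{h-1}$.
A {\em configuration} is an integer vector $y$ with $0\le y_p\le z_p$, where $y_p$ is the number of tokens in register $p$.
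The program specifies an initial configuration $\alpha$ and a final configuration $\omega$ such that
\[
\sum_p\alpha_p=\sum_p\omega_p=t\ge1\qquad\text{and}\qquad\sum_p p\,\alpha_p=\sum_p p\,\omega_p.
\]
It also specifies a list of $L$ instructions of two kinds.
\begin{itemize}
\item $\test(p)$ changes nothing, and requires register $p$ to be empty.
\item $\move(p,q)$, where $\{p,p+1\}$ and $\{q,q+1\}$ are disjoint pairs of registers, may be skipped or executed.
If executed, it moves one token from $p$ to $p+1$ and one token from $q+1$ to $q$.
\end{itemize}
A {\em run} is a sequence of configurations $\alpha=y^0,y^1,\dots,y^L=\omega$ in which each step from $y^{\ell-1}$ to $y^\ell$ obeys
the $\ell$-th instruction.
\end{definition}

\begin{lemma}\label{lem:simulation}
From a token program with $t$ tokens and total capacity $\sigma=\sum_pz_p$, one can construct in time $\poly(h,L,\sigma)$ a committee size $k$ and a
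PSC profile with $s\le\sigma+1$ and $d\le2h$, in which every support is an interval with at most one voter removed, such that
the following are equivalent for every $\vecw$ with a drop at $t$:
\begin{itemize}
\item[(1)] the program has a run;
\item[(2)] some committee has $\vecw$-PAV score at least $n\cdot u_\vecw(t)$;
\item[(3)] some committee has MAV score at most $k+\sigma+1-2t$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $n=(3L+3)h$ and $k=(3L+2)t$. In this proof we number the voters $0,\dots,n-1$.
For each register $p$, we partition the voters into the intervals
\begin{align*}
J(0,p)&=[0:h+p-1],\\
J(j,p)&=[jh+p:(j+1)h+p-1]\qquad\text{for }j\in[1:3L],\\
J(3L+1,p)&=[(3L+1)h+p:n-1].
\end{align*}
Their sizes are $h+p$, $h$ and $2h-p$, respectively. There are four kinds of candidates.
\begin{itemize}
\item {\em Boundary candidates.} For each $p$, there are $\alpha_p$ candidates with support $J(0,p)$ and $\omega_p$ candidates with support
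$J(3L+1,p)$.
\item {\em Register candidates.} For each $p$ and each $j\in[1:3L]$, there are $z_p$ candidates with support $J(j,p)$.
As an exception, there are none if $j=3\ell$ and the $\ell$-th instruction is $\test(p)$.
\item {\em Move candidates.} Suppose that the $\ell$-th instruction is $\move(p,q)$. Let $a_\ell=(3\ell-1)h+p$, and let $b_\ell$ be the integer with
$a_\ell<b_\ell<a_\ell+h$ and $b_\ell\equiv q\pmod h$. There is one candidate with support
$H_\ell=[a_\ell:a_\ell+h]\setminus\{b_\ell\}$. Note that $|H_\ell|=h$.
\item {\em Fillers.} A voter who approves fewer than $\sigma$ of the above candidates receives additional candidates, approved by her alone,
until she approves $\sigma$. If there are still fewer than $k$ candidates, we add fillers approved by nobody.
\end{itemize}
The intervals $[a_\ell:a_\ell+h]$ are pairwise disjoint, so every vote has size $\sigma$ or $\sigma+1$. Clearly $d\le 2h$.
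Every interval $J(j,p')$ that contains $b_\ell$ has $j\in[3\ell-2:3\ell]$. Since the $\ell$-th instruction is not a test, voter $b_\ell$ approves
$\sigma$ register candidates, and hence no filler.

\smallskip\noindent{\em The profile is PSC.}
We check SSC for the natural order of the voters. The condition holds for any two intervals and for any two move candidates.
It remains to compare $H_\ell$ with a support $I$ that is an interval.
If $I$ belongs to a filler, then $|I|\le1$ and $b_\ell\notin I$, so $I$ is contained in $H_\ell$ or lies to one side of it.
Otherwise $|I|\ge h$, so $\min I\le a_\ell$ or $\max I\ge a_\ell+h$. In the first case $H_\ell\setminus I$ lies entirely to the right of $I$,
and in the second case it lies entirely to the left of $I$.

\smallskip\noindent{\em Balanced committees.}
Boundary candidates have at least $h$ supporters, register and move candidates have exactly $h$, and fillers have fewer.
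Hence every committee $W$ satisfies
\begin{equation}\label{eq:total}
\sum_i|W\cap v_i|\;\le\;kh+\sum_p p\,\alpha_p+\sum_p(h-p)\,\omega_p\;=\;(k+t)h\;=\;nt,
\end{equation}
and the inequality is strict if $W$ contains a filler. Call $W$ {\em balanced} if $|W\cap v_i|=t$ for all $i$.

We now combine~\eqref{eq:total} with concavity, in the spirit of the hardness proofs for unrestricted profiles \citep{AGG15,SFL16}.
Let $\mu=(w_t+w_{t+1})/2$, so that $w_t>\mu>w_{t+1}\ge0$. For all integers $x\ge0$ we have $u_\vecw(x)\le u_\vecw(t)+\mu(x-t)$, with equality only for $x=t$.
Summing over the voters and using~\eqref{eq:total}, we see that the $\vecw$-PAV score of $W$ is at most $n\cdot u_\vecw(t)$, with equality exactly when $W$ is balanced.
Next, since $|v_i|\in\{\sigma,\sigma+1\}$, the inequality $k+|v_i|-2|W\cap v_i|\le k+\sigma+1-2t$ is equivalent to $|W\cap v_i|\ge t$.
By~\eqref{eq:total}, it holds for all $i$ exactly when $W$ is balanced.
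Thus (2) and (3) both say that a balanced committee exists.

\smallskip\noindent{\em Balanced committees correspond to runs.}
A balanced committee contains no fillers. Voters $0$ and $n-1$ then force it to contain all boundary candidates.
Consider any set $W$ with these two properties, so that $|W\cap v_0|=t$.
Let $y(j,p)$ be the number of its members with support $J(j,p)$; thus $y(0,\cdot)=\alpha$ and $y(3L+1,\cdot)=\omega$.
For each $\ell$ whose move candidate is in $W$, put
\[
\eta(a_\ell)=\eta(b_\ell+1)=-1,\qquad \eta(b_\ell)=\eta(a_\ell+h+1)=1,
\]
and let $\eta$ be zero elsewhere. For $i=jh+p$ with $j\in[1:3L+1]$ and $p\in[0:h-1]$, we have
\[
|W\cap v_i|-|W\cap v_{i-1}|=y(j,p)-y(j-1,p)-\eta(i).
\]
For all other $i\ge1$ the left-hand side is zero. Therefore every voter approves exactly $t$ members of $W$ if and only if
\begin{equation}\label{eq:update}
y(j,p)=y(j-1,p)+\eta(jh+p)\qquad\text{for all $j\in[1:3L+1]$ and all $p$.}
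\end{equation}
If the $\ell$-th instruction is $\move(p,q)$, the numbers $a_\ell$, $a_\ell+h+1$, $b_\ell+1$ and $b_\ell$ have the four distinct residues
$p$, $p+1$, $q+1$ and $q$ modulo $h$. Each of them has quotient $3\ell-1$ or $3\ell$.
So~\eqref{eq:update} implies that $y(3\ell,\cdot)$ is obtained from $y(3\ell-3,\cdot)$ by executing the $\ell$-th instruction if it is a move whose candidate is in $W$,
and that $y(3\ell,\cdot)=y(3\ell-3,\cdot)$ otherwise. It also gives $y(3L,\cdot)=\omega$.
The numbers of available candidates enforce the capacities and the tests. Hence a balanced committee yields the run $y^\ell=y(3\ell,\cdot)$.

Conversely, given a run, select the candidates of the executed moves, and define $y(j,p)$ by~\eqref{eq:update}, starting from $y(0,\cdot)=\alpha$.
Then $y(3\ell,\cdot)=y^\ell$ and $y(3L+1,\cdot)=\omega$. An instruction changes each register at most once, so $y(3\ell-2,p)$ and $y(3\ell-1,p)$
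belong to $\{y^{\ell-1}_p,y^\ell_p\}$. We can therefore select $y(j,p)$ candidates with support $J(j,p)$, for all $j$ and $p$.
Every voter approves $t$ members of the resulting set $W$. Counting as in~\eqref{eq:total} gives $nt=(|W|+t)h$, so $|W|=k$.
\end{proof}

In the programs below, registers have names, and we write a move as $\langle P\to P',\,Q\to Q'\rangle$.
In each case one of the two tokens goes one step to the right and the other goes one step to the left.

\begin{lemma}\label{lem:is}
Given a graph on the vertex set $[1:M]$ and integers $\kappa\in[1:M]$ and $t\ge2\kappa+1$, one can construct in time $\poly(M,t)$ a token program with $t$ tokens,
$4M+6$ registers and total capacity $t+4M+2$ that has a run if and only if the graph has an independent set of size $\kappa$.
\end{lemma}
\begin{proof}
From left to right, the registers are
\[
P_0,P_1,\dots,P_{2M+1},\quad Q_{2M},\dots,Q_1,Q_0,\quad F_0,F_1,\quad Z.
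\]
Registers $P_0$ and $Q_0$ have capacity $\kappa$, register $Z$ has capacity $t-2\kappa-1$, and all others have capacity $1$.
In both the initial and the final configuration, $P_0$, $Q_0$, $F_1$ and $Z$ are full and the other registers are empty.
The program has three phases.

The first phase consists of $\kappa$ repetitions of the list of moves $\langle P_i\to P_{i+1},\,Q_i\to Q_{i+1}\rangle$, $i=0,\dots,2M-1$.
These are followed by $\test(P_0)$ and by $\test(P_i)$ for all odd $i$. After this phase, the occupied $P$-registers are the registers $P_{2x}$ with $x\in I$,
for some set $I$ of $\kappa$ vertices. Every such set can be obtained, by sending one pair of tokens to its destination in each repetition,
starting with the farthest destination.

The second phase contains the following block for each edge $\{x,y\}$:
\begin{align*}
&\langle P_{2x}\to P_{2x+1},\,F_1\to F_0\rangle,\quad\test(P_{2x}),\\
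&\langle P_{2y}\to P_{2y+1},\,F_1\to F_0\rangle,\quad\test(P_{2y}),\\
&\langle P_{2x+1}\to P_{2x},\,F_0\to F_1\rangle,\quad\test(P_{2x+1}),\\
&\langle P_{2y+1}\to P_{2y},\,F_0\to F_1\rangle,\quad\test(P_{2y+1}).
\end{align*}
If $x,y\in I$, the tests require both of the first two moves to be executed. This is impossible, because $F_1$ holds a single token.
Otherwise there is exactly one way to pass the block, namely to execute the two moves of the endpoint in $I$, if there is one, and no others.
This restores the configuration. Thus the second phase can be passed if and only if $I$ is independent.

The third phase lists the moves of the first phase in reverse order and with reversed directions, which allows the tokens to return to their initial positions.
\end{proof}

We can now classify the Thiele rules.

\begin{theorem}\label{thm:dichotomy}
The following statements hold on the domain of PSC profiles.
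\begin{itemize}
\item[(a)] If $\mathrm{FPT}\neq\mathrm{W}[1]$, then $\vecw$-PAV is computable in polynomial time if and only if $\vecw$ is eventually constant.
\item[(b)] Suppose that, for some polynomial $\pi$ and every integer $x\ge1$, the vector $\vecw$ has a drop between $x$ and $\pi(x)$.
Then $\vecw$-PAV is NP-hard to compute. In particular, this holds for PAV.
\item[(c)] MAV is NP-hard to compute.
\end{itemize}
The hardness results hold even if every support is an interval with at most one voter removed.
\end{theorem}
\begin{proof}
Eventually constant vectors are covered by Theorem~\ref{thm:t}. Suppose that $\vecw$ has infinitely many drops.
Given an $M$-vertex graph and an integer $\kappa\le M$, find the smallest drop $t\ge2\kappa+1$. It is a computable function of $\kappa$.
Lemmas~\ref{lem:is} and~\ref{lem:simulation} produce, in time $\poly(M,t)$, an instance whose optimal $\vecw$-PAV score reveals whether the graph has an
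independent set of size $\kappa$. A polynomial-time algorithm for $\vecw$-PAV would thus place {\sc Independent Set} in FPT, which proves (a).
Under the assumption of (b) we have $t\le\pi(2\kappa+1)$, and the reduction runs in polynomial time.
For (c), take $t=2\kappa+1$ and use condition (3) of Lemma~\ref{lem:simulation}.
\end{proof}

For the parameter $d$ we need programs with few registers. These store numbers in unary.

\begin{lemma}\label{lem:equations}
Consider a system of $\rho$ equations $\sum_j\gamma_{rj}\xi_j=\beta_r$, $r\in[1:\rho]$, whose coefficients and right-hand sides are non-negative integers
written in unary. In polynomial time, one can construct a token program with $2\rho+5$ registers and polynomial total capacity that has a run if and only if
the system has a solution with all $\xi_j\in\{0,1\}$.
\end{lemma}
\begin{proof}
Let $B=\sum_r\beta_r$ and $t=2B+2$. From left to right, the registers are $T_0,T_1,T_2,P_0,Q_0,\dots,P_\rho,Q_\rho$, each of capacity $t$.
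Initially, $T_0$ holds one token, $Q_0$ holds $B+1$ tokens, and $P_r$ holds $\beta_r$ tokens for each $r\ge1$.
In the final configuration, $T_0$ and $Q_0$ hold one token each, $P_0$ holds $B$ tokens, and $Q_r$ holds $\beta_r$ tokens for each $r\ge1$.
Thus $B$ tokens have gone one step to the left and $B$ tokens have gone one step to the right, so $\sum_p p\,\alpha_p=\sum_p p\,\omega_p$.

For each unknown $\xi_j$ the program contains a block that starts with $\langle T_0\to T_1,\,Q_0\to P_0\rangle$.
It continues, for each $r\in[1:\rho]$, with $\gamma_{rj}$ repetitions of
\begin{align*}
&\langle T_1\to T_2,\,Q_0\to P_0\rangle,\quad\test(T_1),\\
&\langle T_2\to T_1,\,P_r\to Q_r\rangle,\quad\test(T_2).
\end{align*}
It ends with $\langle T_1\to T_0,\,P_0\to Q_0\rangle$ and $\test(T_1)$.

If the first move of the block is skipped, then $T_1$ and $T_2$ are empty and no other move of the block can be executed.
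If it is executed, the tests force all the other moves. Their net effect is to transfer $\gamma_{rj}$ tokens from $P_r$ to $Q_r$ for each $r\ge1$, and
$\sum_r\gamma_{rj}$ tokens from $Q_0$ to $P_0$. Hence, in a run, the executed blocks describe a solution of the system.
Conversely, executing the blocks of a solution gives a run: at most $\beta_r$ tokens leave $P_r$ for $r\ge1$, and at any moment at most $B+1$ tokens are missing from $Q_0$.
\end{proof}

\begin{theorem}\label{thm:eth}
Assume ETH, and let $f$ be any computable function. On PSC profiles,
\begin{itemize}
\item[(a)] neither PAV nor MAV can be computed in time $2^{o(s)}\cdot\poly(n,m)$;
\item[(b)] neither PAV nor MAV can be computed in time $f(d)(n+m)^{o(d)}$;
\item[(c)] no algorithm that is given $t$ computes $(1,\frac12,\dots,\frac1t,0,0,\dots)$-PAV in time $f(t)(n+m)^{o(t)}$.
\end{itemize}
\end{theorem}
\begin{proof}
Apply Lemmas~\ref{lem:is} and~\ref{lem:simulation} with $t=2\kappa+1$. The resulting instance has size $\poly(M)$ and satisfies $s\le6M+4$.
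Both PAV and the rule in (c) have a drop at $t$. An algorithm as in (a) or (c) would therefore solve {\sc Independent Set} in time $2^{o(M)}$ or
$f(2\kappa+1)M^{o(\kappa)}$, respectively.

For (b) we use the familiar device of packing many constraints into the digits of a few numbers; see, e.g., \citet{PW10}.
Take a {\sc 3-Sat} formula with a total of $\nu$ variables and clauses. Introduce a $0$-$1$ unknown for each literal and two slack unknowns for each clause.
For each variable, require its two literals to sum to $1$. For each clause, require its literals and its slack unknowns to sum to $3$.
These $\nu$ equations have a $0$-$1$ solution if and only if the formula is satisfiable.

Fix a constant $\rho$ and split the equations into $\rho$ groups of size at most $\lceil\nu/\rho\rceil$.
Multiply the equations in each group by $1,6,6^2,\dots$ and add them up. This preserves the set of $0$-$1$ solutions, because both sides of each original equation take values in $[0:5]$.
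Lemmas~\ref{lem:equations} and~\ref{lem:simulation} now give an instance with $d\le4\rho+10$ whose size and construction time are
$\calO\bigl((\nu\,6^{\nu/\rho})^{c}\bigr)$, where $c$ does not depend on $\rho$.
For any $\varepsilon>0$ and a sufficiently large constant $\rho$, an algorithm as in (b) solves this instance in time $\calO((n+m)^{\varepsilon\rho})$.
We may also assume that $\varepsilon\rho\ge1$. Then satisfiability is decided in time $\poly(\nu)\cdot6^{c\varepsilon\nu}$, which contradicts ETH for small $\varepsilon$.
\end{proof}

The committees in Lemma~\ref{lem:simulation} are large. Our last result uses a different construction to show that, for PAV, the exponent of exhaustive search over
all committees is also optimal up to a constant factor.

\begin{theorem}\label{thm:k}
On PSC profiles, computing PAV is W[1]-hard for the parameter $k$. Under ETH, it cannot be done in time $f(k)(n+m)^{o(k)}$ for any computable $f$.
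\end{theorem}
\begin{proof}
We are given a graph on $[1:M]$ and ask whether it has a clique of size $\kappa\le M$. Let $k=2\kappa$.
The candidates form $k$ groups $G_r=\{(r,a):a\in[1:M]\}$, $r\in[1:k]$. Write $G_r^{a}=\{(r,1),\dots,(r,a)\}$.
We use votes of three types:
\begin{itemize}
\item[(i)] $G_r^a\cup G_{r+1}\cup\dots\cup G_{r'-1}\cup G_{r'}^b$, where $r<r'$;
\item[(ii)] $G_r^a$;
\item[(iii)] $(G_r\setminus G_r^a)\cup G_{r+1}\cup\dots\cup G_k$.
\end{itemize}

\smallskip\noindent{\em Every profile of such votes is PSC.}
Place $(r,a)$ at the point $\psi(r,a)=(r,-r^2-\varepsilon a)$ for a small $\varepsilon>0$.
The parabola $x\mapsto-x^2$ is strictly concave. Hence, if $\varepsilon$ is small enough, a vote of type (i) consists of the points above the line through
$\psi(r,a+\frac12)$ and $\psi(r',b+\frac12)$, and a vote of type (ii) consists of the points above the line of slope $-2r$ through $\psi(r,a+\frac12)$.
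No candidate lies on any of these lines, so both statements remain true if we shift each $(r,a)$ to the right by $\varepsilon'a$ for a sufficiently small $\varepsilon'>0$.
After the shift, a vote of type (iii) consists of the points above a steep line of negative slope. Thus Lemma~\ref{lem:halfplanes} applies.

\smallskip\noindent{\em Scores that can be realized.}
For $x\in[1:M]^k$ let $W_x=\{(r,x_r):r\in[1:k]\}$. For a function $\phi$ on $[1:M]^2$ and $a,b<M$, let
\[
\Delta\phi(a,b)=\phi(a,b)-\phi(a+1,b)-\phi(a,b+1)+\phi(a+1,b+1).
\]
Suppose that $\Phi(x)=\sum_r\phi_r(x_r)+\sum_{r<r'}\phi_{rr'}(x_r,x_{r'})$, where all terms take integer values of magnitude $\poly(M)$ and $\Delta\phi_{rr'}\le0$ everywhere.
We construct a profile of polynomial size whose optimal committees are the sets $W_x$ for which $\Phi(x)$ is maximum.

Let $\chi_{r,a}$ be $1$ if $x_r\le a$ and $0$ otherwise. By telescoping, $\phi_{rr'}(x_r,x_{r'})$ equals
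$\sum_{a,b<M}\Delta\phi_{rr'}(a,b)\chi_{r,a}\chi_{r',b}$ plus integer-valued functions of a single variable.
Put $e=r'-r$. A vote of type (i) contains $e-1+\chi_{r,a}+\chi_{r',b}$ members of $W_x$.
Up to an additive constant, a batch of $e(e+1)$ copies of this vote therefore contributes
\[
(e+1)(\chi_{r,a}+\chi_{r',b})-\chi_{r,a}\chi_{r',b}
\]
to the PAV score of $W_x$. We include $-\Delta\phi_{rr'}(a,b)$ such batches, for all $r<r'$ and $a,b<M$.
The score of $W_x$ now differs from $\Phi(x)$ by a constant plus a linear combination of the $\chi_{r,a}$ with polynomially bounded integer coefficients.
One vote of type (ii) contributes $\chi_{r,a}$, and $k-r+1$ copies of a vote of type (iii) contribute a constant minus $\chi_{r,a}$.
We add such votes so that the score of $W_x$ becomes $\Phi(x)$ plus a constant.

Let $n_0$ be the number of votes so far. They contribute between $0$ and $kn_0$ to the score of any committee. We add $2kn_0+1$ copies of each vote $G_r=G_r^M$.
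One copy of each of $G_1,\dots,G_k$ gives a total score of $k$ to every $W_x$ and of at most $k-\frac12$ to every other committee.
So all optimal committees have the form $W_x$, as required.

\smallskip\noindent{\em Encoding cliques.}
Let $\theta(a,b)$ be $1$ if $\{a,b\}$ is an edge and $0$ otherwise. For $j\in[1:\kappa]$ put $\zeta_j=x_j+x_{\kappa+j}-M-1$, and let
\[
\Phi(x)=\sum_{1\le i<j\le\kappa}\bigl(\theta(x_i,x_j)-2x_i\zeta_j\bigr)-(2\kappa M+1)\sum_{j=1}^{\kappa}\zeta_j^2.
\]
The terms that involve two variables are $\theta(x_i,x_j)-2x_ix_j$ and $-2x_ix_{\kappa+j}$ for $i<j$, and $-2(2\kappa M+1)x_jx_{\kappa+j}$.
Since $\Delta\theta\le2$, each of them satisfies $\Delta\le0$, so the construction above applies.
For each $j$, the quantity $-2\zeta_j\sum_{i<j}x_i-(2\kappa M+1)\zeta_j^2$ is at most zero, and it is zero if $x_{\kappa+j}=M+1-x_j$.
Hence the maximum of $\Phi$ is $\binom{\kappa}{2}$ if and only if the graph has a clique of size $\kappa$.
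The reduction takes polynomial time and $k=2\kappa$, so both claims follow.
\end{proof}

\section{Conclusions and Open Problems}
Together with earlier work, our results determine the complexity of PAV and MAV on every domain in the hierarchy of \citet{EL15}.
Both rules are NP-hard on PSC and computable in polynomial time on all the smaller domains in that hierarchy.
The single-crossing structure is nevertheless useful. Bounded ballots, bounded supports and eventually constant weights
each lead to polynomial-time algorithms on PSC, although none of them suffices for Thiele rules on unrestricted profiles.

Our bounds match only up to constant factors in the exponent. It remains open whether the base $4$ in Theorem~\ref{thm:s} and the exponents $2d$ and $3t$ in
Theorems~\ref{thm:d} and~\ref{thm:t} can be lowered. We also do not know whether MAV is fixed-parameter tractable on PSC for the parameter $k$, or whether its
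optimal score on this domain can be approximated within an additive constant.

\end{document}
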